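\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\ux}{{\boldsymbol x}}
\newcommand{\Kx}{K[[\ux]]}
\DeclareMathOperator{\In}{in}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\jj}{j}
\DeclareMathOperator{\tj}{tj}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Char}{char}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[Normal forms from a fixed point]{A Fixed Point Proof of the Normal Form
  Theorem for Hypersurface Singularities}
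\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Boubakri, Greuel and Markwig showed that, in any characteristic, an isolated
  singularity is equivalent to its principal part plus a linear combination of
  finitely many monomials from a regular basis. Their proof removes terms
  inductively and then appeals to a finite determinacy theorem, which needs a
  second induction. We replace both inductions by one fixed point equation,
  read in two filtrations. The required estimate comes from expanding a product
  of binomials. This gives a short and self-contained proof for right and for
  contact equivalence, with the original degree bound and without any
  finiteness assumption on the regular basis.
\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a field of any characteristic, not necessarily algebraically closed.
We work in the ring $\Kx=K[[x_1,\ldots,x_n]]$, $n\geq1$, with maximal ideal
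$\m$. The lowest degree of a term of $f\in\Kx$ is its order $\ord(f)$.

We write $f\sim_c g$, and speak of \emph{contact equivalence}, if
$g=u\cdot\varphi(f)$ for a unit $u$ and a $K$-algebra automorphism $\varphi$ of
$\Kx$. If one can take $u=1$ we write $f\sim_r g$ and speak of \emph{right
equivalence}. A series $f$ is right respectively contact \emph{$k$-determined}
if its equivalence class contains $f+\m^{k+1}$. Attached to the two relations
are the ideals $\jj(f)=\langle f_{x_1},\ldots,f_{x_n}\rangle$ and
$\tj(f)=\langle f\rangle+\jj(f)$. The quotients $M_f=\Kx/\jj(f)$ and
$T_f=\Kx/\tj(f)$ are the \emph{Milnor algebra} and the \emph{Tjurina algebra},
of dimensions $\mu(f)$ and $\tau(f)$.

To classify singularities one looks for representatives with few terms.
Arnol'd \cite[Theorem~9.5]{Arn74} found such normal forms for right equivalence
over the complex numbers by means of piecewise filtrations, and Wall
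\cite[Theorem~2.1]{Wal99} weakened his hypotheses. The main result of Boubakri,
Greuel and Markwig \cite[Theorems~4.4 and~4.5]{BGM11} covers every
characteristic and both equivalence relations. We restate it as
Theorems~\ref{thm:right} and~\ref{thm:contact}, and our purpose is to prove it
more simply.

The proof in \cite{BGM11} has three parts. The first is Arnol'd's Taylor formula
for piecewise filtrations. The second is an induction which, for one valuation
after the other, changes coordinates and divides by a unit. The third is the
determinacy theorem \cite[Theorem~3]{BGM12}, which improves a bound from
\cite{GK90}. It rests on another Taylor expansion, another induction and a
convergence lemma for infinite compositions of automorphisms. Greuel
\cite[Theorem~1.10]{Gre26} recently shortened this third part by adding the
successive corrections instead of composing them, and extended it to convergent
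series. Boix, Greuel and Kerner \cite{BGK22} generalised it to group actions on
filtered modules. The shortest earlier route to the normal form that we know
combines the first two parts with Greuel's version of the third.

Our argument starts from writing a coordinate change as
$x_i\mapsto x_i\cdot(1+a_i/x_i)$. It then multiplies each monomial by a
polynomial in the quotients $a_i/x_i$. From this one reads off, for every
piecewise filtration, how the transformed series changes when $a$ changes
(Lemma~\ref{lem:estimate}). We can therefore let $a$ depend linearly on one
unknown power series and find this series by Banach's fixed point theorem
(Proposition~\ref{prop:main}). For the given filtration this yields the normal
form, and for the $\m$-adic filtration it yields the degree bound. No sequence
of coordinate changes has to be constructed, and neither a determinacy theorem
nor an implicit function theorem is quoted.

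The individual tools are old. Solving equations in complete filtered groups by
contraction is the principle behind Hensel's lemma and the implicit function
theorems of Tougeron \cite{Tou68} and of Belitskii and Kerner \cite{BK16}, who
also apply it to determinacy. Fixing a linear splitting of the tangent map is a
device used by Bruschek and Hauser \cite{BH10}. The subspace $V$ in
Proposition~\ref{prop:main} plays the role of a complete transversal in the
sense of \cite{BKP97}, and the derivations $x_i\partial_{x_i}$ are familiar from
Kouchnirenko's work \cite{Kou76}. What we add is the observation that
Lemma~\ref{lem:estimate} turns the normal form and the determinacy bound into
two cases of the same equation.

Section~\ref{sec:filtrations} contains the definitions and
Section~\ref{sec:fixedpoint} the fixed point argument. In
Section~\ref{sec:normalforms} we deduce the two theorems, and also the
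corollaries drawn in \cite{BGM11} for finite regular bases. The examples in
Section~\ref{sec:examples} are not needed for the proof.

\section{Piecewise filtrations and regular bases}\label{sec:filtrations}

A \emph{$C$-polytope} is a set
$P=\{z\in\R_{\geq0}^n\mid\min_j w_j\cdot z=1\}$ given by a finite irredundant
family of weight vectors $w_j\in\Q_{>0}^n$. Let $N_P$ be the least common
denominator of their entries. It is convenient to define the \emph{piecewise
valuation} $v=v_P$ on the larger ring $\Kx[x_1^{-1},\ldots,x_n^{-1}]$, by
\[
  v\Big(\sum_\alpha c_\alpha\ux^\alpha\Big)
  =\min_{c_\alpha\neq0}\ \min_j\ N_P\cdot w_j\cdot\alpha,
  \qquad v(0)=\infty .
\]
Clearly $v(g+h)\geq\min\{v(g),v(h)\}$ and $v(gh)\geq v(g)+v(h)$. The
\emph{principal part} $\In_P(f)$ of $0\neq f\in\Kx$ is the sum of its terms of
valuation $v(f)$.

For $r\in\N$ consider the ideal $F_r=\{h\in\Kx\mid v(h)\geq r\}$. Then
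$F_0=\Kx$ and $F_1=\m$. Moreover $F_{Cr}\subseteq\m^r\subseteq F_r$, where $C$
is the largest entry of the vectors $N_P\cdot w_j$. Hence the metric
$2^{-v(g-h)}$ on $\Kx$ is complete and induces the $\m$-adic topology. Any
subspace defined by the vanishing of certain coefficients, such as $F_r$, is
closed.

A tuple $a=(a_0,\ldots,a_n)$ of power series defines the $K$-linear continuous
operators
\[
  L_af=a_0\cdot f+\sum_{i=1}^na_i\cdot f_{x_i}
  \quad\text{ and }\quad
  a*f=(1+a_0)\cdot f(x_1+a_1,\ldots,x_n+a_n),
\]
the second one provided that all $a_i$ lie in $\m$.

We treat both equivalence relations together. In the \emph{right case} only
tuples with $a_0=0$ are admitted and $\sim$ stands for $\sim_r$. In the
\emph{contact case} all tuples are admitted and $\sim$ stands for $\sim_c$.

\begin{definition}\label{def:regular}
  \begin{enumerate}
  \item[(a)] Put $x_0=1$. For $s\in\Z$ let $D_s$ be the space of admitted tuples
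    $a$ with
    \[
      v(a_i/x_i)\geq s\quad\text{ for }i=0,\ldots,n,
    \]
    and write $D_sf=\{L_af\mid a\in D_s\}$.
  \item[(b)] Let $0\neq f\in\Kx$ and $d=v(f)$. The graded algebra
    \[
      \bigoplus_{r\geq0}F_r\big/\big(D_{r-d}f+F_{r+1}\big)
    \]
    is denoted by $\gr_P^A(M_f)$ in the right case and by $\gr_P^{AC}(T_f)$ in
    the contact case. A set $B$ of monomials is a \emph{regular basis} for $M_f$
    respectively $T_f$ if the classes of its elements $\ux^\alpha$, taken in
    degree $v(\ux^\alpha)$, form a $K$-basis of this algebra.
  \end{enumerate}
\end{definition}

The inclusion $D_{r-d}f\subseteq F_r$ implicit in (b) is
Lemma~\ref{lem:estimate}\,(a) below. Each $D_s$ is closed, and for $s\geq1$ the
entries of a tuple in $D_s$ lie in $F_s\subseteq\m$.

\begin{remark}
  These are the notions of \cite[Section~3]{BGM11}. There the derivation
  $\xi=\sum_{i\geq1}a_i\partial_{x_i}$ has valuation $\min_{i\geq1}v(a_i/x_i)$,
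  and $D_{r-d}f$ is called $\jj_P^A(f)_r$ respectively
  $\tj_P^{AC}(f)_r$.\footnote{The formula displayed for $v_P(\xi)$ in
  \cite{BGM11} omits the factor $N_P$. Taking it literally would only shrink
  $D_s$ for $s\geq1$, so that \eqref{eq:span} would remain true.} The only
  property of a regular basis that we use is
  \begin{equation}\label{eq:span}
    F_r\subseteq D_{r-d}f+\langle B_r\rangle_K+F_{r+1}\quad\text{ for all }r>d,
  \end{equation}
  where $B_r$ is the set of elements of $B$ of valuation $r$.
\end{remark}

\section{Coordinate changes and a fixed point equation}\label{sec:fixedpoint}

Fix a $C$-polytope. The following lemma contains the only computation in the
proof.

\begin{lemma}\label{lem:estimate}
  Let $f\in F_d$ and $b\in D_s$.
  \begin{enumerate}
  \item[(a)] We have $v(L_bf)\geq d+s$.
  \item[(b)] If $1\leq e\leq s$ and $a\in D_e$, then
    \[
      (a+b)*f\;\equiv\;a*f+L_bf\pmod{F_{d+e+s}}.
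    \]
  \end{enumerate}
\end{lemma}

\begin{proof}
  By linearity and continuity we may assume that $f=\ux^\alpha$. Consider the
  polynomial $Q(t)=(1+t_0)\cdot\prod_{i=1}^n(1+t_i)^{\alpha_i}$ and its linear
  part $\ell(t)=t_0+\sum_{i=1}^n\alpha_it_i$. Writing
  $\bar a=(a_0/x_0,\ldots,a_n/x_n)$, and likewise for $b$, we have
  \[
    a*\ux^\alpha=\ux^\alpha\cdot Q(\bar a)
    \quad\text{ and }\quad
    L_b\ux^\alpha=\ux^\alpha\cdot\ell(\bar b).
  \]
  The second formula gives (a). The polynomial $Q(t+u)-Q(t)-\ell(u)$ vanishes
  for $u=0$ and has no terms of degree less than two. So each of its monomials
  is the product of some $u_i$ with at least one further variable. For
  $t=\bar a$ and $u=\bar b$ such a product has valuation at least $s+e$, which
  gives (b).
\end{proof}

We need Banach's fixed point theorem in the following standard form.

\begin{lemma}\label{lem:banach}
  Let $\Phi:F_{r_0}\to F_{r_0}$ be a map, not necessarily additive, such that
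  \[
    \Phi(y+h)\equiv\Phi(y)+h\pmod{F_{r+1}}
    \quad\text{ for all }r\geq r_0,\ y\in F_{r_0},\ h\in F_r.
  \]
  Then $\Phi$ is bijective.
\end{lemma}

\begin{proof}
  For $z\in F_{r_0}$ the solutions of $\Phi(y)=z$ are the fixed points of
  $y\mapsto z+y-\Phi(y)$. By assumption this self-map of the complete metric
  space $F_{r_0}$ multiplies distances by at most $1/2$, so it has exactly one
  fixed point.
\end{proof}

\begin{corollary}\label{cor:auto}
  Let $a\in D_1$. Then $a*f\sim f$ for all $f\in\Kx$, and $a*\m^r=\m^r$ for all
  $r$.
\end{corollary}

\begin{proof}
  For $h\in F_r$, Lemma~\ref{lem:estimate} applied to the tuples $0$ and $a$
  gives $a*h\equiv h+L_ah\equiv h$ modulo $F_{r+1}$. So the linear map
  $h\mapsto a*h$ is bijective by Lemma~\ref{lem:banach} with $r_0=0$. As $1+a_0$
  is a unit, the substitution $x_i\mapsto x_i+a_i$ is an automorphism of $\Kx$,
  and both claims follow.
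\end{proof}

\begin{proposition}\label{prop:main}
  Let $f\in F_d$, let $V\subseteq\Kx$ be a closed $K$-subspace, and let $q$ and
  $r_0$ be integers with $q\geq d$ and $r_0>2q-d$. Suppose that
  \begin{equation}\label{eq:hyp}
    F_r\subseteq D_{r-q}f+(V\cap F_r)+F_{r+1}\quad\text{ for all }r\geq r_0.
  \end{equation}
  Then for every $g\in f+F_{r_0}$ there is an $a\in D_1$ with $a*f\in g+V$.
\end{proposition}

\begin{proof}
  Note that $r_0-q\geq1$. For each monomial $h$ of valuation $r\geq r_0$ use
  \eqref{eq:hyp} to choose $\sigma(h)$ and $\pi(h)$ with
  \begin{equation}\label{eq:split}
    \sigma(h)\in D_{r-q},\qquad\pi(h)\in V\cap F_r,\qquad
    L_{\sigma(h)}f+\pi(h)\equiv h\pmod{F_{r+1}}.
  \end{equation}
  These elements tend to zero as $r$ grows. Summing term by term we thus obtain
  linear maps $\sigma:F_{r_0}\to D_{r_0-q}$ and $\pi:F_{r_0}\to V$ which satisfy
  \eqref{eq:split} for all $h\in F_r$ and $r\geq r_0$. Set
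  \[
    \Phi(y)=\sigma(y)*f-f+\pi(y)\quad\text{ for }y\in F_{r_0}.
  \]
  Let $h\in F_r$ with $r\geq r_0$. Since $d+(r_0-q)+(r-q)>r$,
  Lemma~\ref{lem:estimate}\,(b) gives
  \[
    \Phi(y+h)-\Phi(y)\equiv L_{\sigma(h)}f+\pi(h)\equiv h\pmod{F_{r+1}}.
  \]
  As $\Phi(0)=0$, it follows that $\Phi$ maps $F_{r_0}$ to itself, and
  Lemma~\ref{lem:banach} provides a $y$ with $\Phi(y)=g-f$. This says that
  $\sigma(y)*f=g-\pi(y)$.
\end{proof}

\section{Normal forms}\label{sec:normalforms}

We can now state and prove the theorems of Boubakri, Greuel and Markwig. The
regular basis in them may be infinite.

\begin{theorem}[Normal form for right equivalence, \cite{BGM11}]\label{thm:right}
  Consider $f\in\m$, a $C$-polytope $P$ and a regular basis
  $B=\{\ux^\alpha\mid\alpha\in\Lambda\}$ for $M_{\In_P(f)}$. Suppose that
  $\m^{k+2}\subseteq\m^2\cdot\jj(f)$, and define the finite set
  \[
    \Lambda_f=\big\{\alpha\in\Lambda\;\big|\;
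    \deg(\ux^\alpha)\leq2k-\ord(f)+2,\ \
    v_P(\ux^\alpha)\geq v_P\big(f-\In_P(f)\big)\big\}.
  \]
  Then there are $c_\alpha\in K$ such that
  \[
    f\;\sim_r\;\In_P(f)+\sum_{\alpha\in\Lambda_f}c_\alpha\ux^\alpha .
  \]
\end{theorem}

\begin{theorem}[Normal form for contact equivalence, \cite{BGM11}]\label{thm:contact}
  Consider $f\in\m$, a $C$-polytope $P$ and a regular basis
  $B=\{\ux^\alpha\mid\alpha\in\Lambda\}$ for $T_{\In_P(f)}$. Suppose that
  $\m^{k+2}\subseteq\m\cdot\langle f\rangle+\m^2\cdot\jj(f)$, and define
  $\Lambda_f$ by the same formula. Then there are $c_\alpha\in K$ such that
  \[
    f\;\sim_c\;\In_P(f)+\sum_{\alpha\in\Lambda_f}c_\alpha\ux^\alpha .
  \]
\end{theorem}

\begin{proof}[Proof of Theorems~\ref{thm:right} and~\ref{thm:contact}]
  The hypothesis forces $f\neq0$. Write $f_P=\In_P(f)$ and $N=2k-\ord(f)+2$. If
  $f=f_P$ there is nothing to prove, so let $f\neq f_P$.

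  \smallskip
  \emph{Step 1: The $\m$-adic filtration.} For the single weight vector
  $(1,\ldots,1)$ we have $F_r=\m^r$, and $a\in D_s$ means that $a_0\in\m^s$ and
  $a_1,\ldots,a_n\in\m^{s+1}$. In both theorems the hypothesis then reads
  $\m^{k+2}\subseteq D_1f$. Put $d=\ord(f)$ and $q=k+1$, so that $N=2q-d$. Since
  $D_1f\subseteq\m^{d+1}$ we have $q\geq d$. For $r>N\geq q$ we get
  \[
    \m^r=\m^{r-q-1}\cdot\m^{k+2}\subseteq\m^{r-q-1}\cdot D_1f\subseteq D_{r-q}f.
  \]
  By Proposition~\ref{prop:main}, with $V=0$ and $r_0=N+1$, and by
  Corollary~\ref{cor:auto}, the series $f$ is $N$-determined.

  \smallskip
  \emph{Step 2: The filtration of $P$.} From here on $F_r$ and $D_s$ refer to
  $P$, and $d=v_P(f)$. As $f-f_P\in F_{d+1}$, Lemma~\ref{lem:estimate}\,(a)
  shows that $L_bf_P\equiv L_bf$ modulo $F_{r+1}$ for $b\in D_{r-d}$. Hence
  \eqref{eq:span} for $f_P$ gives
  \begin{equation}\label{eq:spanf}
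    F_r\subseteq D_{r-d}f+\langle B_r\rangle_K+F_{r+1}\quad\text{ for all }r>d.
  \end{equation}
  Put $q=d$ and $r_0=v_P(f-f_P)>d$. Let $V$ consist of all power series whose
  monomials belong to $B\cap F_{r_0}$. Proposition~\ref{prop:main} with $g=f_P$
  yields
  \begin{equation}\label{eq:formal}
    a*f=f_P+c\quad\text{ for some }a\in D_1\text{ and }c\in V.
  \end{equation}

  \smallskip
  \emph{Step 3: Truncation.} Write
  $c=\sum_{\alpha\in\Lambda_f}c_\alpha\ux^\alpha+c'$ with $c'\in\m^{N+1}$. By
  Corollary~\ref{cor:auto} we have $c'=a*h$ for some $h\in\m^{N+1}$. Step~1 and
  the same corollary now give
  \[
    f\;\sim\;f-h\;\sim\;a*(f-h)\;=\;f_P+\sum_{\alpha\in\Lambda_f}c_\alpha\ux^\alpha .
    \qedhere
  \]
\end{proof}

\begin{remark}\label{rem:formal}
  Step~1 reproves the determinacy theorem of \cite{BGM12}. Step~2 does not
  involve $k$. So every $0\neq f\in\m$, isolated or not, satisfies
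  \eqref{eq:spanf} and has a normal form \eqref{eq:formal}, in which $c$ may be
  an infinite series.
\end{remark}

Conditions AA and AAC of \cite{BGM11} say that the regular basis for the Milnor
respectively the Tjurina algebra is finite. Their consequences
\cite[Corollaries~4.6--4.9]{BGM11} follow without Step~1.

\begin{corollary}[Normal form and determinacy under AA and AAC, \cite{BGM11}]
  Let $0\neq f\in\m$ and let $P$ be a $C$-polytope. Suppose that $B$ is a finite
  regular basis for $M_{\In_P(f)}$ respectively $T_{\In_P(f)}$, and let $t$ be
  the largest value of $v_P$ on $B\cup\{f\}$. Then the following hold for right
  respectively contact equivalence.
  \begin{enumerate}
  \item[(a)] The series $f$ is equivalent to $\In_P(f)$ plus a linear
    combination of elements of $B$ of valuation greater than $v_P(f)$.
  \item[(b)] If $v_P(f-g)>t$ then $f\sim g$. So $f$ is $k$-determined whenever
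    $\m^{k+1}\subseteq F_{t+1}$, for instance for $k=t$.
  \item[(c)] The number $\mu(\In_P(f))$ respectively $\tau(\In_P(f))$ is finite.
  \end{enumerate}
\end{corollary}

\begin{proof}
  Part (a) is Remark~\ref{rem:formal}. Since $B_r$ is empty for $r>t$, part (b)
  follows from \eqref{eq:spanf} and Proposition~\ref{prop:main} with
  $q=d=v_P(f)$, $r_0=t+1$ and $V=0$. For (c) let $I$ be $\jj(\In_P(f))$
  respectively $\tj(\In_P(f))$. Repeated use of \eqref{eq:span} gives
  $F_{t+1}\subseteq I+F_r$ for all $r$. For large $r$ we have
  $F_r\subseteq\m^{t+2}\subseteq\m\cdot F_{t+1}$, so $F_{t+1}\subseteq I$ by
  Nakayama's Lemma.
\end{proof}

\section{Examples}\label{sec:examples}

The first example illustrates the truncation in Step~3. The other two explain
the definition of $D_s$ and the inequality in Proposition~\ref{prop:main}.

\begin{example}[A cusp in characteristic $2$]
  Let $\Char(K)=2$, take the weight vector $(2,3)$, and let $f=x^3+y^2+y^3+h$
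  with $h\in F_{10}\subseteq\m^4$. The principal part $x^3+y^2$ has Jacobian
  ideal $\langle x^2\rangle$, and its Milnor algebra has the infinite regular
  basis $\{y^j,xy^j\mid j\geq0\}$. Modulo $\m^3$ we have $f_x\equiv x^2$ and
  $f_y\equiv y^2$, so $\m^4\subseteq\m^2\cdot\jj(f)$ by Nakayama's Lemma.
  Theorem~\ref{thm:right} with $k=2$ gives
  \[
    f\;\sim_r\;x^3+y^2+c_1\cdot y^3+c_2\cdot xy^3+c_3\cdot y^4
  \]
  for some $c_1,c_2,c_3\in K$.
\end{example}

\begin{example}[A polytope with two facets]
  For a single weight vector the conditions $v(a_i/x_i)>0$ and $v(a_i)>v(x_i)$
  agree. In general the second one is too weak. For the weights $(1,3)$ and
  $(3,1)$ we have $v(y^2)=2>1=v(x)$, but $v(y^2/x)=-1$. The substitution
  $x\mapsto x+y^2$ sends $x^2y^2$, of valuation $8$, to $x^2y^2+2xy^4+y^6$, of
  valuation $6$. The Taylor formula in \cite[Section~3]{BGM11} is stated under
  the weaker condition and fails in this example. The proof of the normal form
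  theorem there is not affected, since it uses the formula only when the
  stronger condition holds.
\end{example}

\begin{example}[The bound $r_0>2q-d$]
  Let $K=\mathbb{F}_2$, $n=1$ and $f=x^2+x^3$, and consider the right case with
  the $\m$-adic filtration. Here $D_sf=\m^{s+3}$ for $s\geq1$, so
  \eqref{eq:hyp} holds with $d=2$, $q=3$, $V=0$ and $r_0=4=2q-d$. Every
  automorphism has the form $x\mapsto x+cx^2+\ldots$ and sends $f$ to
  \[
    x^2+x^3+(c^2+c)\cdot x^4+\ldots\;\equiv\;f\pmod{\m^5}.
  \]
  Thus $f\not\sim_rf+x^4$, and the inequality in Proposition~\ref{prop:main} has
  to be strict.
\end{example}

\end{document}
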